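# Astronomical interferometry with noisy continuous-variable entanglement at the optimal squeezing threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much squeezing an astronomical interferometer needs when its telescopes are linked by noisy continuous-variable entanglement. Teleporting the starlight is efficient only if the added noise $\nu$ is below the mean stellar photon number $\epsilon$, and at fixed transmission loss the known schemes have Fisher information of order $\epsilon^2$. We instead use the two-mode squeezed state as a meter that counts stellar photons without locating them. This recovers a constant fraction of the quantum Fisher information already for $\nu\sim[\ln(1/\epsilon)]^{-1/2}$. For $\epsilon=4\times10^{-6}$, the required squeezing falls from 54 dB to 9.5 dB. We prove that this threshold is optimal, up to a constant factor, among all protocols that use the link once per temporal mode. At fixed noise the optimal Fisher information lies strictly between linear and quadratic in $\epsilon$. For weak noise it scales as $\epsilon^{1+(c+o(1))\nu^2}$, with $c=4\pi/(4+\pi)$.

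## I. Introduction

The angular resolution of a telescope array is set by its longest baseline, and each pair of telescopes measures one Fourier component of the source [1]. In the optical band, baselines are limited by the loss incurred in bringing the two beams together. Detecting each beam where it arrives avoids this loss but is inefficient. When the mean photon number $\epsilon$ per temporal mode is small, local measurements have Fisher information (FI) of order $\epsilon^2$, while direct interference gives order $\epsilon$ [2]. Gottesman, Jennewein and Croke showed that a shared single photon restores the linear scaling and extracts half of the information [3]. Later work reduced the entanglement consumption with memories [4,5], and raised the fraction with more photons [6,7] or local squeezers [8].

Squeezed light is an attractive resource because it is produced deterministically. Wang, Zhang and Lorenz proposed to use it for continuous-variable (CV) teleportation of the starlight, and found the optimal measurement on the teleported state [9]. Their scheme requires the teleportation noise to be below $\epsilon$. For ordinary stars this means tens of decibels of squeezing and an almost lossless link. Huang *et al.* retained the homodyne record, which helps in the absence of loss [10], and related schemes are analyzed in Refs. [7,11,12]. In all of these CV schemes the FI falls to order $\epsilon^2$ at any fixed loss. It has remained open whether this is a property of the resource or of the protocols.

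Here we show that it is a property of the protocols, and we find the limit set by the resource. We give a scheme whose squeezing requirement in decibels grows as $5\log_{10}\ln(1/\epsilon)$ instead of $10\log_{10}(1/\epsilon)$. We prove a matching bound for arbitrary local operations and two-way classical communication, and obtain the exact exponent for weak noise. The price is a nonlinear local interaction at each telescope, which we treat as ideal.

## II. Stellar light and the teleportation channel

Telescopes A and B receive modes $\hat a_1,\hat a_2$ in the thermal state with coherence matrix

$$\Gamma=\frac{\epsilon}{2}\begin{pmatrix}1&g\\ g^*&1\end{pmatrix},\qquad g=|g|e^{i\theta}. \tag{1}$$

We take $g\neq0$ and $\epsilon<1$, and write $\ell=\ln(1/\epsilon)$. The state is block diagonal in the total photon number $N$. Its $N$-photon block is $\pi_0[\Gamma(1+\Gamma)^{-1}]^{\otimes N}$ on the symmetric subspace, where $\pi_0=1/\det(1+\Gamma)\ge1-\epsilon$. The one-photon block is

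$$\frac{\pi_1}{2}\begin{pmatrix}1&\gamma e^{i\theta}\\ \gamma e^{-i\theta}&1\end{pmatrix},\qquad \gamma=\frac{|g|}{1+\epsilon(1-|g|^2)/2}. \tag{2}$$

If $\pi_{11}$ is the probability of one photon at each telescope, the same formula gives

$$\pi_1\gamma=\pi_0^2\epsilon|g|,\qquad \epsilon(1-\epsilon)\le\pi_1/\pi_0\le\epsilon,\qquad \pi_{11}\le\epsilon\pi_1 . \tag{3}$$

The quantum Fisher information (QFI) for $\theta$ is $F_{\theta\theta}=\epsilon|g|\gamma$ [9,10]. It is additive over the blocks, and the one-photon block carries $\pi_1\gamma^2=\pi_0^2F_{\theta\theta}$. We rate a protocol with FI $I_{\theta\theta}$ by its efficiency $\eta=I_{\theta\theta}/F_{\theta\theta}$. All bounds on $\eta$ below are uniform in $g$.

The telescopes share a phase reference and a two-mode squeezed vacuum of parameter $r$. Its modes $\hat a_3$ (at A) and $\hat a_4$ (at B) have each passed a channel of amplitude transmission $T$. With $[\hat q,\hat p]=i$, the commuting observables $\hat q_3-\hat q_4$ and $\hat p_3+\hat p_4$ are independent centered normal variables of variance

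$$\nu=e^{-2r'}=1-T^2+T^2e^{-2r}. \tag{4}$$

Here $r'$ is the effective squeezing of Ref. [9], and $0<\nu<1$. Standard teleportation with this state implements the channel [13]

$$\mathcal N_\nu(\rho)=\int\frac{\mathrm d^2\beta}{\pi\nu}\,e^{-|\beta|^2/\nu}D(\beta)\rho D(\beta)^\dagger , \tag{5}$$

which adds $\nu$ thermal photons.

When the stellar mode itself is teleported with $y$ added photons, the QFI found in Ref. [9] is $2\epsilon^2|g|^2/[2y+\epsilon(2+\epsilon-\epsilon|g|^2+2y)]$. Hence

$$\eta\le\frac{\epsilon}{\epsilon+y}. \tag{6}$$

Reference [9] sets $y=2\nu$. In comparisons we use the more favorable value $y=\nu$ that follows from Eq. (5).

We denote by $\eta^*(\epsilon,\nu)$ the supremum of $\eta$ over all protocols that use $\mathcal N_\nu$ once, from A to B, for each temporal mode. Arbitrary local operations, local ancillas and two-way classical communication are allowed. The protocol may be tuned to the true $g$, so adaptation between temporal modes based on earlier outcomes is also covered.

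## III. Photon counting with a shared meter

Teleportation fails because its noise photons outnumber the stellar photons. The remedy is to make one stellar photon shift the shared state by several standard deviations. The telescopes apply the product of local gates

$$U=e^{-is\hat n_1\hat p_3}\,e^{is\hat n_2\hat p_4}
=e^{-is\hat N(\hat p_3-\hat p_4)/2}\;e^{-is(\hat n_1-\hat n_2)(\hat p_3+\hat p_4)/2}, \tag{7}$$

where $\hat N=\hat n_1+\hat n_2$. They measure $\hat q_3$ and $\hat q_4$ by homodyne detection and keep only $X=q_3-q_4$.

The first factor in the last expression shifts $X$ by $sN$. The second applies a random relative phase $s(p_3+p_4)$, independent of $X$. It multiplies the one-photon coherence by $e^{-\nu s^2/2}$. Both the reading error and the back-action are therefore set by squeezed variables.

Each telescope then measures its stellar mode in a basis $(|0\rangle\pm e^{i\delta_j}|1\rangle)/\sqrt2$, and rejects two or more photons. The records are compared afterwards, so neither telescope waits for the other.

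Write $s=d\sqrt\nu$, and accept an event when $X\ge(d+b)\sqrt\nu$. Let $G(x)$ be the probability that a standard normal variable exceeds $x$. An accepted event whose two signs have product $\pm1$ occurs with probability

$$\begin{aligned}
P_\pm&=\tfrac12[\mathcal A\pm\mathcal B\cos(\theta-\delta)],\\
\mathcal A&=\pi_0G(b+d)+\pi_1G(b)+\pi_{11}G(b-d),\\
\mathcal B&=\pi_1\gamma\,e^{-\nu^2d^2/2}G(b),
\end{aligned} \tag{8}$$

where $\delta$ is the difference of the local phases. This is exact for the thermal state, since all other multiphoton components are rejected.

The Cauchy–Schwarz inequality bounds the FI below by $[\partial(P_+-P_-)]^2/(P_++P_-)$. Choosing $\delta=\theta+\pi/2$ and using Eq. (3), we find

$$\eta\ \ge\ (1-\epsilon)^3\,\frac{e^{-\nu^2d^2}\,G(b)^2}{G(b)+G(b+d)/\epsilon+\epsilon}. \tag{9}$$

With $\delta=\theta$, the same argument gives $I_{|g||g|}\ge F_{\theta\theta}/|g|^2$ times the right-hand side. If $\theta$ is unknown, alternating between two phases in quadrature costs at most a factor of two.

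Vacuum events are suppressed as $e^{-d^2/2}$, while the fringe is suppressed only as $e^{-\nu^2d^2/2}$. Taking $b=0$ and $d^2=2\ell$, so that $G(d)\le\epsilon/2$, gives

$$\eta\ge\tfrac14(1-\epsilon)^4\,\epsilon^{2\nu^2}. \tag{10}$$

The factor $1/4$ is not essential. For $b=-\ell^{1/4}$ and $d=\sqrt{2\ell}-b$, we have $G(b)\to1$ and $G(b+d)/\epsilon\to0$ as $\epsilon\to0$. Thus $\eta\to1$ whenever $\nu^2\ell\to0$.

At fixed $\nu$ it is better to accept only the tail of the one-photon peak. Let $\alpha>0$ solve $\alpha+\alpha^2=2\nu^2$, and take $b=\alpha d$ and $d^2=2\ell/(1+2\alpha)$. Then $G(b+d)\le e^{-bd-d^2/2}G(b)=\epsilon G(b)$, and $G(b)=e^{-b^2/2}\epsilon^{o(1)}\gg\epsilon$. Since $\nu^2d^2+b^2/2=\alpha\ell$, Eq. (9) yields

$$\eta\ge\epsilon^{\alpha+o(1)},\qquad \alpha=\frac{\sqrt{1+8\nu^2}-1}{2}. \tag{11}$$

We have $\alpha<1$ for every $\nu<1$. Any nonzero effective squeezing therefore beats the $\epsilon^2$ scaling of the FI.

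These are also lower bounds on $\eta^*$. Telescope A can prepare a strongly squeezed pair and send one half through $\mathcal N_\nu$, which produces a meter with variance arbitrarily close to $\nu$.

## IV. Sensitivity limit for arbitrary local processing

Consider any protocol in the class defining $\eta^*$, with countably many outcomes $m$. Limits of such protocols, including continuous measurements, obey the same bounds because the FI is lower semicontinuous.

Refining the outcomes cannot lower the FI. We may therefore take all Kraus operators to be products and all final effects to have rank one. For each outcome, A's operators compose to a map from mode 1 to the channel input. B's operators compose to a linear functional on mode 2 and the channel output.

Suppose the source has $j$ photons at A and $l$ at B, and the channel applies $D(\beta)$. The amplitude of the outcome then has the form

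$$A_{jl}(\beta)=\langle u_l|D(\beta)|v_j\rangle,\qquad \sum_m|A_{jl}(\beta)|^2=1 , \tag{12}$$

where we suppress the label $m$ on the vectors. The normalization holds for each $\beta$, since the protocol remains valid when the channel is replaced by $D(\beta)$.

For complex $w$ with $\operatorname{Re}w>0$, define

$$\langle f\rangle_w=\int\frac{\mathrm d^2\beta}{\pi w}e^{-|\beta|^2/w}f(\beta),\qquad
P_{jl}(w)=\langle|A_{jl}|^2\rangle_w,\qquad C(w)=\langle A_{01}A_{10}^*\rangle_w . \tag{13}$$

At the physical value $w=\nu$ we write $P_0=P_{00}$, $P_1=(P_{01}+P_{10})/2$ and $C$. Note that $|C|\le P_1$.

The blocks with $N\le1$ give the outcome the probability $\pi_0P_0+\pi_1[P_1+\gamma|C|\cos(\theta-\theta_m)]$, for some phase $\theta_m$. For $0\le\mathcal B\le\mathcal A$,

$$\frac{\mathcal B^2\sin^2x}{\mathcal A+\mathcal B\cos x}\le\frac{2\mathcal B^2}{\mathcal A},$$

because $\mathcal A^2\sin^2x\le\mathcal A^2-\mathcal B^2\cos^2x$. Revealing whether $N\ge2$ can only increase the FI, and those blocks hold a fraction $1-\pi_0^2\le2\epsilon$ of the QFI. Hence

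$$\eta\le2H+2\epsilon,\qquad H=\sum_m\frac{|C|^2}{P_1+P_0/\epsilon}\le1 . \tag{14}$$

It remains to show that outcomes which rarely occur for the vacuum must have weak fringes. Take weights $|\mu_m|\le1$ with $\sum_m|\mu_m|^2P_0\le\omega\le1$, and set $\Phi(w)=\sum_m\mu_mC(w)$. In Appendix A we prove that

$$|\Phi(w)|\le\frac{|w|}{\kappa^2R\operatorname{Re}w}\;\omega^{(1-\kappa)^2\nu\operatorname{Re}w/(1+R^2)} \tag{15}$$

for all $0<\kappa\le1/2$ and $|w|\le R\le1$.

Choose $\mu_m=C^*/(P_1+P_0/\epsilon)$. Then $\Phi(\nu)=H$, and we may take $\omega=\epsilon H\le\epsilon$. With $R=1$ and $\kappa=1/2$, Eq. (15) gives $H\le4\epsilon^{\nu^2/8}$. Together with Eq. (10), this shows that for all $\epsilon$ and $\nu$

$$\boxed{\ \tfrac14(1-\epsilon)^4\,\epsilon^{2\nu^2}\ \le\ \eta^*\ \le\ 10\,\epsilon^{\nu^2/8}\ } \tag{16}$$

Thus $\eta^*$ stays bounded away from zero as $\epsilon\to0$ if and only if $\nu^2\ln(1/\epsilon)$ stays bounded. The squeezing threshold is $e^{2r'}\sim\sqrt{\ln(1/\epsilon)}$.

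With $R=\nu$ we obtain instead $H\le(\kappa^2\nu)^{-1}(\epsilon H)^a$, where $a=(1-\kappa)^2\nu^2/(1+\nu^2)$. Hence $H=O(\epsilon^{a/(1-a)})$, and $a/(1-a)\to\nu^2$ as $\kappa\to0$. At any fixed noise, therefore,

$$\epsilon^{\alpha+o(1)}\le\eta^*\le\epsilon^{\nu^2-o(1)}\qquad(\epsilon\to0). \tag{17}$$

The two exponents lie strictly between 0 and 1 and differ by less than a factor of two.

For weak noise the exponent can be found exactly. If $\nu\to0$ and $\nu^2\ell\to\infty$, at any relative rate, then

$$\boxed{\ \eta^*=\epsilon^{(c+o(1))\nu^2},\qquad c=\frac{4\pi}{4+\pi}\approx1.76\ } \tag{18}$$

Appendix B proves the upper bound, and Appendix C gives a protocol that attains it. The meter of Sec. III achieves the coefficient 2, so in this limit it needs less than 0.3 dB more squeezing than the optimum.

The upper bounds also apply to protocols that use the lossy squeezed state directly, with $\nu$ replaced by

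$$\nu_*=(1-T^2)\frac{n}{1+n},\qquad n=T^2\sinh^2r . \tag{19}$$

To see this, let A prepare a pure squeezed pair with $n$ photons per mode, attenuate one mode to $n-\nu_*$ photons, and send it through $\mathcal N_{\nu_*}$. Both modes then hold $n$ photons, and $\langle\hat a_3\hat a_4\rangle^2=(n-\nu_*)(n+1)=T^4\sinh^2r\cosh^2r$. This is the lossy state. Both $\nu$ and $\nu_*$ tend to $1-T^2$ as $r\to\infty$, so Eqs. (16)–(18) also give the loss tolerance of a strongly squeezed source.

## V. Comparison with other schemes

Table I evaluates Eqs. (6) and (9) for the sources tabulated in Ref. [9]. Across ten magnitudes, the meter needs less than 10 dB of effective squeezing to extract half of the QFI. This level has been reached in the laboratory [14]. A 15 dB source with 7% loss in each arm would also provide it.

**Table I.** Effective squeezing $-10\log_{10}\nu$ at which $\eta=1/2$ is reached, and efficiency at 10 dB. Teleportation entries are best cases from Eq. (6) with $y=\nu$; Ref. [9] quotes thresholds 3 dB higher. Meter entries are guaranteed by Eq. (9) with $b=-1.5$ and the listed $d$.

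| Magnitude | $\epsilon$ | Teleportation (dB) | Meter (dB) | Teleportation $\eta$ | Meter $\eta$ | $d$ |
|---|---|---|---|---|---|---|
| −2.5 | $4\times10^{-2}$ | 14 | 8.6 | 0.29 | 0.58 | 4 |
| 0 | $4\times10^{-3}$ | 24 | 8.3 | 0.04 | 0.67 | 5 |
| 2.5 | $4\times10^{-4}$ | 34 | 8.8 | $4\times10^{-3}$ | 0.63 | 5.5 |
| 5 | $4\times10^{-5}$ | 44 | 9.2 | $4\times10^{-4}$ | 0.59 | 6 |
| 7.5 | $4\times10^{-6}$ | 54 | 9.5 | $4\times10^{-5}$ | 0.56 | 6.5 |

The closest CV result is that of Huang *et al.* [10], who condition on the teleportation outcomes and reach about 95% of the QFI with 18 dB and no loss. With loss, the conditional state of mode 4 contains $\nu_*$ thermal photons. These act like $y$ in Eq. (6), so the efficiency is $O(\epsilon)$. Equation (11) improves on this by a power of $\epsilon$ for every $r>0$ and $0<T<1$. Our scheme also needs no delay line for feed-forward, which both Refs. [9] and [10] require.

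The shared-photon scheme [3] has efficiency $T^2/2$ for weak sources, below every meter entry in Table I. It has no threshold that depends on $\epsilon$, however, and remains preferable under heavy loss. Local squeezers raise its lossless efficiency to 0.721, but photon loss then lets vacuum events contaminate the signal [8].

Several ingredients of our scheme are known:

- Measuring a nonlocal sum with entangled pointers goes back to Aharonov, Albert and Vaidman [15].
- Homodyne readout of a number-dependent shift underlies the parity gates of Ref. [16].
- Nonlocal rejection of the vacuum is central to Refs. [4,5].
- Oscillator codes suppress displacement errors exponentially [17], and error correction of starlight was proposed in Ref. [18].
- Postselection on distant homodyne outcomes appears in key distillation from Gaussian states [19].

A fractional power law in the source strength has also been found for antibunched reference light [20]. Our upper bound starts from partial transposition, as does Tsang's [2]. The new results are the efficiency (9) for a lossy squeezed resource, the inequality (15), and the laws (16)–(18).

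The gate (7) and the final projection go beyond the linear optics of Ref. [9]. At 10 dB, one stellar photon must displace the meter by an amplitude corresponding to about two photons. The repetition rate is unchanged, at one squeezed pair per temporal mode. Our upper bounds do not cover protocols that store and jointly process many temporal modes, such as those of Ref. [4].

## VI. Conclusion

Noisy CV entanglement gives a Fisher information linear in $\epsilon$ exactly when its noise is of order $[\ln(1/\epsilon)]^{-1/2}$ or less, for protocols that treat each temporal mode separately. A nonlocal photon counter reaches this threshold without feed-forward. It brings the squeezing required for faint stars from tens of decibels to below ten. Above the threshold the sensitivity follows a fractional power law, whose exponent we have found exactly for weak noise. At intermediate noise we have determined that exponent only to within a factor of two.

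## Appendix A: Bound on the fringe signal

We prove Eq. (15). On two copies of the channel mode, let $\hat n_-$ count the photons in their antisymmetric combination. The operator $D(\beta)\otimes D(-\beta)$ displaces that combination by $\sqrt2\beta$. Integrating its normally ordered form gives

$$\langle D(\beta)\otimes D(-\beta)\rangle_w=\frac1{1+w}\left(\frac{1-w}{1+w}\right)^{\hat n_-}.$$

The operator $(-1)^{\hat n_-}$ exchanges the two copies. With $z=(w-1)/(w+1)$ and $|\chi_j\rangle=|u_j\rangle|v_j\rangle$, it follows that

$$C(w)=\frac{\langle\chi_1|z^{\hat n_-}|\chi_0\rangle}{1+w},\qquad
P_{jj}(w)=\frac{\langle\chi_j|z^{\hat n_-}|\chi_j\rangle}{1+w}. \tag{A1}$$

Put $t=2\operatorname{Re}w/(1+|w|^2)\le1$, so that $|z|^2=(1-t)/(1+t)$. Let $t_0=(1-\kappa)t$ and $t_1=\kappa t$. The values of $z$ at $w=1/t_j$ are $z_j=(1-t_j)/(1+t_j)>0$, and they satisfy $z_0z_1\ge|z|^2$. The Cauchy–Schwarz inequality in the eigenbasis of $\hat n_-$ gives

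$$|\langle\chi_1|z^{\hat n_-}|\chi_0\rangle|^2\le\langle\chi_0|z_0^{\hat n_-}|\chi_0\rangle\langle\chi_1|z_1^{\hat n_-}|\chi_1\rangle .$$

Since $(1+t_0)(1+t_1)\le1+t+t^2/4\le|1+w|^2$, we obtain

$$|C(w)|^2\le\frac{P_{00}(1/t_0)\,P_{11}(1/t_1)}{t_0t_1}. \tag{A2}$$

By Eq. (12), $\sum_mP_{11}(1/t_1)=1$. The function $f(\beta)=\sum_m|\mu_m|^2|A_{00}|^2$ takes values in $[0,1]$ and has $\langle f\rangle_\nu\le\omega$.

Because $1/t_0>\nu$, the ratio of the two Gaussian weights increases with $|\beta|$. By the Neyman–Pearson lemma, $\langle f\rangle_{1/t_0}$ is largest when $f$ is the indicator of $|\beta|^2\ge\nu\ln(1/\omega)$. Hence $\langle f\rangle_{1/t_0}\le\omega^{\nu t_0}$.

On the arc $|w|=R$ we have $\sqrt{t_0t_1}\ge\kappa\operatorname{Re}w$. Summing over outcomes with the Cauchy–Schwarz inequality gives, on this arc,

$$|\Phi(w)|\le\frac{e^{-\Omega\operatorname{Re}w}}{\kappa\operatorname{Re}w},\qquad
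\Omega=\frac{(1-\kappa)\nu\ln(1/\omega)}{1+R^2}. \tag{A3}$$

Equation (12) also gives $|\sum_m\mu_mA_{01}A_{10}^*|\le1$. So $\Phi$ is analytic for $\operatorname{Re}w>0$ and obeys $|\Phi(w)|\le|w|/\operatorname{Re}w$.

Fix a point $w_*$ with $|w_*|\le R$, and let $x_0=\kappa\operatorname{Re}w_*$. Consider $\Phi(w)e^{\Omega w}/w$ on the region $|w|\le R$, $\operatorname{Re}w\ge x_0$. Its modulus is at most $1/(\kappa Rx_0)$ on the arc and at most $e^{\Omega x_0}/x_0$ on the chord. By the maximum principle it is at most $e^{\Omega x_0}/(\kappa Rx_0)$ at $w_*$, which is Eq. (15).

## Appendix B: Upper bound for weak noise

Let $\Lambda=\nu^2\ell$ and $S_0=1/2+2/\pi$, so that $c=2/S_0$. Fix a small $\kappa>0$ and assume $\nu\le\kappa^2$.

Write $H=\sum_m\lambda_m|C|$, with $\lambda_m=|C|/(P_1+P_0/\epsilon)\le1$. Since $\sum_m|C|\le1$, the outcomes with $\lambda_m\le e^{-2\Lambda}$ contribute at most $e^{-2\Lambda}$. Divide the others into $\lceil2\Lambda\rceil$ groups, within each of which $\lambda_m$ varies by at most a factor $e$.

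For one group, let $\mathcal C=\sum|C|$ and $\mathcal P=\sum P_1\le1$. Because $\mathcal C\ge\mathcal P\min\lambda_m$, the group contributes at most $\min(\mathcal P,\,e\,\mathcal C^2/\mathcal P)$ to $H$. We may thus assume $\mathcal P>e^{-2\Lambda}$. The group also satisfies $\sum P_0\le\epsilon e^{2\Lambda}=\epsilon^{1-2\nu^2}$.

Take $\mu_m=C^*/|C|$ in the group and $\mu_m=0$ outside it, and define

$$f(\tau)=\frac{\Phi(\nu/\tau)}{\tau}=\int\frac{\mathrm d^2\beta}{\pi\nu}\,e^{-\tau|\beta|^2/\nu}\sum_m\mu_mA_{01}A_{10}^* .$$

Then $f(1)=\mathcal C$, and for $\operatorname{Re}\tau>0$ we have three bounds:

$$\begin{aligned}
|f(\tau)|&\le1/\operatorname{Re}\tau &&\text{everywhere},\\
|f(\tau)|&\le\mathcal P &&\text{for }\operatorname{Re}\tau\ge1,\\
|f(\tau)|&\le\frac{\exp[-(1-O(\kappa))\Lambda\operatorname{Re}(1/\tau)]}{\kappa^3\operatorname{Re}\tau} &&\text{for }|\tau|\ge\kappa .
\end{aligned} \tag{B1}$$

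The first two follow from the integral. The third is Eq. (15) with $R=\kappa$ and $\omega=\epsilon^{1-2\nu^2}$.

We combine them using the map

$$\tau(\sigma)=\kappa^3+(1-\kappa^3)\left(\frac\sigma2+\frac2\pi\arctan\sigma\right),\qquad\operatorname{Re}\sigma>0 .$$

It satisfies $\tau(1)=1$ and $\operatorname{Re}\tau\ge\kappa^3$. It sends the boundary rays $\sigma=ix$, $|x|>1$, into the line $\operatorname{Re}\tau=1$. Therefore $J(\sigma)=\ln|\kappa^3f(\tau(\sigma))|$ is subharmonic and nonpositive, and it is at most $\ln\mathcal P$ on those rays.

On the arc $|\sigma|=\kappa$,

$$\operatorname{Re}\arctan\sigma=\tfrac12\arctan\frac{2\operatorname{Re}\sigma}{1-\kappa^2}=(1+O(\kappa^2))\operatorname{Re}\sigma .$$

There we have $|\tau|=(1+O(\kappa^2))S_0\kappa\ge\kappa$ and $\operatorname{Re}\tau\ge(1-O(\kappa^2))S_0\operatorname{Re}\sigma$. The third bound in Eq. (B1) then gives $J\le3\ln(1/\kappa)-\Lambda'\operatorname{Re}(1/\sigma)$ on the arc, with $\Lambda'=(1-O(\kappa))\Lambda/S_0$.

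On the domain $\operatorname{Re}\sigma>0$, $|\sigma|>\kappa$, consider the bounded harmonic function

$$h(\sigma)=3\ln\frac1\kappa-\Lambda'\operatorname{Re}\frac1\sigma+(\ln\mathcal P)\operatorname{Re}\left(\frac2\pi\arctan\sigma-\frac{\kappa^2}{\sigma}\right).$$

The real part in the last term is nonpositive on the arc. On the imaginary axis it equals 0 for $|\sigma|<1$ and 1 for $|\sigma|>1$. Thus $J\le h$ on the boundary, except possibly at $\pm i$ and $\infty$.

The maximum principle for subharmonic functions that are bounded above allows finitely many exceptional points, so $J(1)\le h(1)$. This reads $\mathcal C\le\kappa^{-6}\mathcal P^{1/2-\kappa^2}e^{-\Lambda'}$, and hence $\mathcal C^2/\mathcal P\le\kappa^{-12}e^{4\kappa^2\Lambda-2\Lambda'}$. Summing over the groups and using $c<2$ gives

$$H\le e\,\kappa^{-12}(2\Lambda+2)\,e^{-(c-O(\kappa))\Lambda}.$$

Letting $\Lambda\to\infty$ and then $\kappa\to0$ in Eq. (14) proves the upper bound in Eq. (18).

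## Appendix C: A protocol with the optimal exponent

Set

$$S=S_0+\nu^2,\qquad M=\frac{\nu^2\ell}{S^2-\nu^2},\qquad s=2MS,\qquad W=M^3 .$$

Then $M\to\infty$ and $M\le\ell$. Squeezing before the channel and undoing it afterwards turns $\mathcal N_\nu$ into the random map $v(q)\mapsto e^{ikq}v(q-\xi)$. Here $\xi$ and $k$ are independent centered normal variables, with variances $2M\nu^2$ and $1/(2M)$.

For $\operatorname{Im}k>0$ define

$$\psi(k)=\frac i\pi\int_{-1}^1\frac{1-x^2}{k-x}\,\mathrm dx .$$

Its real part is the Poisson integral of $(1-x^2)_+$. It is bounded and Hölder continuous with exponent $1/2$ up to the real axis, and $\psi(-k^*)=\psi(k)^*$. By the Paley–Wiener theorem,

$$\hat\phi(k)=\int_0^\infty\phi(q)e^{ikq}\,\mathrm dq=\frac{e^{-M\psi(k)/2}}{1-ik}$$

defines a real function $\phi$ supported on $q\ge0$, with $\|\phi\|^2\le1/2$. We choose the wave functions

$$u_0(q)=v_0(-q)=\phi(q-s/2),\qquad v_1(q)=u_1(-q)=W^{-1/2}e^{-1-q/W}\,\mathbf 1_{q\ge-W}.$$

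All four have squared norm at most $1/2$. Telescope A can therefore apply the filter $|v_0\rangle\langle0|+|v_1\rangle\langle1|$ and send the output. Telescope B can test for the vector $|0\rangle|u_0\rangle+e^{i\delta}|1\rangle|u_1\rangle$. We keep the outcome in which both succeed and tune $\delta$ to the steepest point of the fringe. As for Eq. (9),

$$\eta\ge(1-\epsilon)^3\frac{|C|^2}{P_1+P_0/\epsilon+\epsilon}. \tag{C1}$$

*Vacuum probability.* The supports in $A_{00}$ overlap only if $\xi\ge s$. Hence $P_0\le e^{-MS^2/\nu^2}=\epsilon e^{-M}$.

*One-photon probability.* For $\xi\le W$, direct integration gives

$$A_{10}=W^{-1/2}e^{-1+(\xi-s/2)/W}e^{iks/2}\,\hat\phi(k+i/W),\qquad A_{01}=e^{ik\xi}A_{10}^* .$$

Using these expressions for all $\xi$ changes $P_1$ and $C$ by $O(e^{-W^2/(8M)})$, which is negligible. For real $k$ we have $k^2+\operatorname{Re}\psi(k)\ge1$, and $M|\psi(k+i/W)-\psi(k)|\to0$ uniformly. Thus $P_1=O(\sqrt M/W)\,e^{-M}\le e^{-M}$ for large $M$.

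*Fringe amplitude.* Averaging $e^{-ik\xi}A_{10}^2$ over $\xi$ gives, up to the same negligible error,

$$C^*=\frac{e^{-2-s/W}}{W}\sqrt{\frac M\pi}\int\mathrm dk\,
\frac{e^{-Mk^2-M\nu^2(k+2i/W)^2+2iMSk-M\psi(k+i/W)}}{(1-ik+1/W)^2}.$$

We move the contour to $k=x+i$. There the exponent is $ME(k)+O(M(1+|x|)/W)$, with

$$E(k)=-(1+\nu^2)k^2+2iSk-\psi(k).$$

For $y>0$ we have $\psi(iy)=\frac2\pi[(1+y^2)\operatorname{arccot}y-y]$. At $y=1$ this has value $1-2/\pi$ and derivative $1-4/\pi$. It follows that

$$E'(i)=0,\qquad E(i)=-S-\tfrac12 ,$$

and $E''(i)$ is real.

The distributional second derivative of $(1-x^2)_+$ is at least $-2\cdot\mathbf 1_{(-1,1)}$. The Poisson integral of this indicator at height 1 is at most $1/2$. Therefore $\partial_x^2\operatorname{Re}E(x+i)\le-1$ for all $x$, so $k=i$ is a nondegenerate saddle and the unique maximum on the contour. Laplace's method applies uniformly in $\nu$ and gives

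$$|C|\ge c_1W^{-1}e^{-M(S+1/2)}$$

for large $M$, with an absolute constant $c_1>0$.

Inserting these estimates and $\epsilon\le e^{-M}$ into Eq. (C1) yields $\eta\ge c_2M^{-6}e^{-2MS}$ for another constant $c_2>0$. Finally,

$$2MS=\frac{2S}{S^2-\nu^2}\,\nu^2\ell=\left(c+O(\nu^2)\right)\nu^2\ell ,$$

which proves the lower bound in Eq. (18).
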